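\documentclass[reqno,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\cut}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
{\bf\Large Symmetric Periodic and Homoclinic Orbits in the Planar
Restricted Circular Three Body Problem - A Fixed Point Proof}

\vskip\baselineskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Wilczak and Zgliczy\'nski: the
Planar Restricted Circular Three Body Problem with the
Sun-Jupiter-Oterma parameters has infinitely many symmetric periodic
orbits and symmetric orbits homoclinic to the Lyapunov orbits, with any
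admissible code on six symbols. We rewrite each covering or backcovering
relation as two fixed point equations. Every orbit in question then
becomes a fixed point of an explicit self-map of a cube. The interval
computations are quoted, not replaced. The existence of infinitely many
orbits, and all codes in four of the symbols, need only the computations
of the earlier paper \cite{WZ1}. Codes containing the other two symbols
need also the two computations of \cite{WZ2}.
\end{abstract}

\section{Introduction.}

Koon, Lo, Marsden and Ross \cite{KLMR} explained the resonance
transitions of the comet Oterma by connections between two periodic
orbits $L_1^*$, $L_2^*$ of the Planar Restricted Circular Three Body
Problem (PCR3BP), the Lyapunov orbits. Their evidence was numerical.
Computer assisted proofs were given by Wilczak and Zgliczy\'nski
\cite{WZ1}; see also Stoffer and Kirchgraber \cite{SK}. As in
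\cite{WZ1}, the mass ratio and the Jacobi constant are fixed throughout
at $\mu=0.0009537$ and $C=3.03$.

We give a new proof of the following results of the sequel \cite{WZ2}:
\begin{itemize}
\item Every admissible word in the six symbols $L_1,L_2,S,X,I,E$ is
followed by a symmetric periodic orbit. If the word is nonconstant and
ends with $L_i$, it is also followed by a symmetric orbit homoclinic to
$L_i^*$ (Theorems~\ref{thm:per} and \ref{thm:hom}; these are
Theorems~5.6 and 5.10 of \cite{WZ2}).
\item There are infinitely many geometrically different symmetric
periodic orbits, and infinitely many symmetric orbits homoclinic to each
Lyapunov orbit (Theorem~\ref{thm:inf}).
\end{itemize}

In \cite{WZ2} these results are deduced from verified covering relations
by the topological transversality theorem \cite[Theorem~3]{WZ3}. The
proof of that theorem computes the Brouwer degree of a large system of
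equations, using two successive homotopies, a case analysis of
neighbouring relations and the product formula. For forward coverings in
the plane a connectedness argument is enough \cite{W} (compare
\cite{PaZ}). It is pointed out in \cite{WZ3} that this argument does not
extend to chains containing both coverings and backcoverings. Such
chains cannot be avoided here, since the symmetry turns one kind of
relation into the other.

Our proof uses neither the transversality theorem nor any other theorem
on chains of covering relations. It rests on two observations:
\begin{itemize}
\item if $N$ covers $M$ under $f$, then there are two fixed point
equations, one for the unstable coordinate of $z\in N$ and one for the
stable coordinate of $w\in M$, which together imply $f(z)=w$. This
property is unchanged by time reversal, so backcoverings need no
separate treatment;
\item along a chain these equations account for every coordinate exactly
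once, except for one coordinate at each end. The two missing equations
are supplied by the condition that the end points be fixed by the
symmetry.
\end{itemize}
Brouwer's theorem then gives the periodic orbits and Schauder's theorem
the homoclinic ones. The symbolic dynamics of \cite{WZ2} follows from
the same map. Unlike \cite{WZ3}, we treat only one unstable and one
stable direction, which is the case of the PCR3BP.

We do not simplify the numerical part. Theorem~\ref{thm:inf}, and the
coding theorems for words in $L_1,L_2,S,X$, are proved without any
result of \cite{WZ2}. For words containing $I$ or $E$ our proof is not
independent of \cite{WZ2}: it quotes the two interval computations
\cite[Lemmas~3.2 and 3.4]{WZ2}. These locate trajectories in sets of
size about $10^{-7}$ which appear in the statement of the theorem, and
we know no way to do this without a computer.

Several ideas used below are classical. Finding symmetric orbits by
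joining the fixed set of the symmetry to itself goes back to DeVogelaere
\cite{DV}; see also Devaney \cite{D}. Solving for unstable coordinates
backwards and for stable ones forwards is the idea of Shilnikov's
boundary value problem \cite{Sh}. The fixed point index and the
Poincar\'e-Miranda theorem have long been applied to forward coverings
\cite{Z,PiZ,BCG}, and the orbit equations are posed on a product of
h-sets in \cite{ZG,WZ3}. What we add is Lemma~\ref{lem:link}, which
extracts fixed point equations from the homotopy definition of a
covering, and their use for mixed chains with symmetric ends. In another
direction, Liu and Salom\~ao \cite{LS} recently obtained infinitely many
orbits homoclinic to both Lyapunov orbits by means of pseudoholomorphic
curves. Their theorem concerns sufficiently small $\mu$ and energies
slightly above the second Lagrange value, with no explicit thresholds.

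Section~\ref{sec:system} describes the system.
Section~\ref{sec:links} contains the whole topological argument. In
Section~\ref{sec:symdyn} we state the computer assisted facts and derive
the symbolic dynamics, and in Section~\ref{sec:sym} we obtain the
symmetric orbits. Section~\ref{sec:data} records which computations each
result needs.

\section{Description of the system.}\label{sec:system}

In the rotating frame, with the Sun at $(-\mu,0)$ and Jupiter at
$(1-\mu,0)$, the comet obeys
\begin{gather*}
\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\\
\Omega=\frac{x^2+y^2}{2}+\frac{1-\mu}{r_1}+\frac{\mu}{r_2}
+\frac{\mu(1-\mu)}{2},
\end{gather*}
where $r_1$, $r_2$ are its distances to the Sun and to Jupiter. Let
$\phi$ be the local flow on the level $2\Omega-\dot x^2-\dot y^2=C$. The
positions accessible on this level form an interior region around the
Sun, a Jupiter region and an exterior region.

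\subsection{The Poincar\'e map.}
Let $\Theta_\pm$ be the part of the level on which $y=0$ and
$\pm\dot y>0$. On each of these sections we use the coordinates
$(x,\dot x)$. Let $T$ send a point of $\Theta_\pm$ to the next point of
its trajectory with $y=0$, provided that this point exists and lies in
$\Theta_\mp$. Thus $T$ is a partially defined injective map. In the
notation of \cite{WZ1,WZ2}, $T=P_{1/2,\pm}$ and $T^2=P_\pm$ on
$\Theta_\pm$.

\subsection{The reversing symmetry.}
The involution $R(x,y,\dot x,\dot y)=(x,-y,-\dot x,\dot y)$ satisfies
$R\phi(t,z)=\phi(-t,Rz)$. It preserves each of $\Theta_\pm$, acts there
by $R(x,\dot x)=(x,-\dot x)$, and
\begin{equation}\label{eq:rev}
T^mz=w\quad\text{implies}\quad T^m(Rw)=Rz .
\end{equation}
An orbit is \emph{symmetric} if it is invariant under $R$. Every orbit
which meets $\Fix(R)=\{z\ |\ Rz=z\}$ is symmetric.

\section{Covering relations as fixed point equations.}\label{sec:links}

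\subsection{h-sets and covering relations.}
We recall the definitions from \cite[Section~3]{WZ1}. Put $J=[-1,1]$. An
\emph{h-set} $N=t(c,u,s)$ is a parallelogram $c+Ju+Js$ in $\Theta_+$ or
$\Theta_-$, together with the coordinates $(p,q)$ given by $z=c+pu+qs$.
These coordinates are defined on the whole plane and identify $N$ with
$J^2$. The \emph{mirror image} of $N$ is the h-set $RN=t(Rc,Rs,Ru)$. If
$z$ has coordinates $(p,q)$ in $N$, then $Rz$ has coordinates $(q,p)$ in
$RN$.

\begin{defn}\label{def:cover}
Let $N$, $M$ be h-sets, and let $T^m$ be defined and continuous on $N$,
with values in the section containing $M$. Let $f:J^2\to\Real^2$ be
$T^m$ written in the coordinates of $N$ and $M$. We say that $N$
\emph{covers} $M$, and write $N\cover{m}M$, if there is a homotopy
$h_t:J^2\to\Real^2$, $t\in[0,1]$, with $h_0=f$ and such that
\begin{enumerate}
\item $h_t(\{\pm1\}\times J)$ is disjoint from $J^2$ for all $t$,
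\item $h_t(J^2)$ is disjoint from $J\times\{\pm1\}$ for all $t$,
\item $h_1(p,q)=(A(p),0)$, where $A(-1)$ and $A(1)$ lie on opposite
sides of $J$.
\end{enumerate}
We say that $N$ \emph{backcovers} $M$ if $RM\cover{m}RN$. In both cases
$m$ is the \emph{length} of the relation.
\end{defn}

By (\ref{eq:rev}), this notion of backcovering agrees with the one
defined in \cite{WZ1} through $T^{-m}$.

An h-set is \emph{symmetric} if $Rc=c$ and $Ru=\pm s$. Changing the sign
of a coordinate affects neither relation, so we always arrange that
$Ru=s$. Then $RN=N$, the symmetry acts on $N$ by $(p,q)\mapsto(q,p)$,
and $N\cap\Fix(R)$ is the diagonal $p=q$.

\subsection{Links.}
Below, the coordinates of a point are taken in the h-set to which it is
declared to belong.

\begin{defn}
A \emph{link} of length $m$ from $N$ to $M$ is a pair of continuous
functions $a,b:N\times M\to J$ such that, for $z\in N$ and $w\in M$,
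\[
a(z,w)=p(z)\quad\text{and}\quad b(z,w)=q(w)
\qquad\text{imply}\qquad T^mz=w .
\]
\end{defn}

\begin{lem}\label{lem:link}
If $N\cover{m}M$, then there is a link of length $m$ from $N$ to $M$.
\end{lem}
\begin{proof}
By compactness there is $r>1$ such that conditions 1 and 2 of
Definition~\ref{def:cover} still hold with the target sets $J^2$ and
$J\times\{\pm1\}$ enlarged to $B=[-r,r]\times J$ and
$D=[-r,r]\times\{\pm1\}$. Define a map to a circle,
\[
\psi:\Real^2\setminus D\to\Real/2r\Z,\qquad
\psi(p,q)=\begin{cases}
p \bmod 2r & \text{if }(p,q)\in B,\\
r \bmod 2r & \text{otherwise.}
\end{cases}
\]
It is continuous, because the two rules agree on the vertical edges of
$B$. Since $[0,1]\times J^2$ is simply connected, $\psi\circ h_t$ lifts
to a continuous family $g_t:J^2\to\Real$. We choose the lift for which
$g_1(p,q)$ is $A(p)$ truncated to $[-r,r]$. By condition 1,
$\psi\circ h$ is constant on each of the two faces $p=\pm1$ of
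$[0,1]\times J^2$, hence so is $g$. Therefore
\begin{equation}\label{eq:edges}
g_0(\pm1,q)=\pm\sigma r,\qquad\text{where }\sigma=\mathrm{sign}\,A(1).
\end{equation}
Write $f=(f_1,f_2)$. From $\psi\circ f=g_0\bmod 2r$ we get
\begin{equation}\label{eq:inside}
|g_0(z)|<r\quad\text{implies}\quad f(z)\in B\ \text{ and }\ f_1(z)=g_0(z).
\end{equation}

Let $\cut{\xi}=\max(-1,\min(1,\xi))$ and put
\[
a(z,w)=\cut{\,p(z)-\sigma\,(g_0(z)-p(w))\,},\qquad
b(z,w)=\cut{f_2(z)} .
\]
Suppose that $a(z,w)=p(z)$ and $b(z,w)=q(w)$. If $p(z)=1$, then by
(\ref{eq:edges}) the number truncated in $a$ is at most $2-r<1$, which
contradicts $a(z,w)=1$. Likewise $p(z)\neq-1$. So the truncation in $a$
has no effect, and $g_0(z)=p(w)$. Now (\ref{eq:inside}) gives
$f_1(z)=p(w)$ and $|f_2(z)|\le1$. Hence $f_2(z)=b(z,w)=q(w)$, and
$T^mz=w$.
\end{proof}

\begin{lem}\label{lem:mirror}
If there is a link of length $m$ from $N$ to $M$, then there is one from
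$RM$ to $RN$. In particular, a backcovering also gives a link.
\end{lem}
\begin{proof}
Put $a'(Rw,Rz)=b(z,w)$ and $b'(Rw,Rz)=a(z,w)$. Since $p(Rw)=q(w)$ and
$q(Rz)=p(z)$, the equations for $(a',b')$ are those for $(a,b)$. They
imply $T^mz=w$, hence $T^m(Rw)=Rz$ by (\ref{eq:rev}). For the last
assertion, apply this to the link from $RM$ to $RN$ given by
Lemma~\ref{lem:link}.
\end{proof}

\begin{thm}\label{thm:chain}
Let $(N_i)$ be h-sets indexed by $\{0,\dots,k\}$, $\{0,1,2,\dots\}$,
$\Z$ or $\Z/k\Z$, where $k\geq1$. Assume that for all consecutive
indices there is a link $(a_i,b_i)$ of length $m_i$ from $N_i$ to
$N_{i+1}$. Assume also that the first and the last h-set, when they
exist, are symmetric. Then there are points $z_i\in N_i$ with
$T^{m_i}z_i=z_{i+1}$, such that the first and the last point, when they
exist, belong to $\Fix(R)$.
\end{thm}
\begin{proof}
The product $K=\prod_iN_i$ is a finite dimensional cube or the Hilbert
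cube. Define $F:K\to K$, in the coordinates of the $N_i$, by
\[
F(z)_i=\bigl(a_i(z_i,z_{i+1}),\ b_{i-1}(z_{i-1},z_i)\bigr).
\]
If there is a first index $0$, use $p(z_0)$ in place of the missing
$b_{-1}$. If there is a last index $k$, use $q(z_k)$ in place of the
missing $a_k$. The map $F$ is continuous, so it has a fixed point by the
theorem of Brouwer or of Schauder. At this point both equations of every
link hold, so $T^{m_i}z_i=z_{i+1}$. The two remaining equations read
$q(z_0)=p(z_0)$ and $p(z_k)=q(z_k)$, that is, $z_0,z_k\in\Fix(R)$.
\end{proof}

\begin{rem}
The diagonals can be replaced by arbitrary horizontal and vertical
curves, as in \cite[Theorem~5.4]{WZ2}; we shall not need this. Let
$\gamma:J\to N_0$ be a curve with $p(\gamma(\pm1))=\pm1$. Put
$z_0=\gamma(\tau)$, replace the factor $N_0$ of $K$ by $J$, and map
$\tau$ to $\cut{\tau+a_0(z_0,z_1)-p(z_0)}$. At a fixed point
$a_0(z_0,z_1)=p(z_0)$. This is clear if $|\tau|<1$, and for $\tau=\pm1$
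a nonzero increment would move $\tau$ into $J$. A vertical curve in
$N_k$ is handled in the same way, with $b_{k-1}$ and $q$.
\end{rem}

\section{Symbolic dynamics on six symbols.}\label{sec:symdyn}

\subsection{The computer assisted facts.}
A \emph{chain} from $N$ to $M$ is a finite sequence of h-sets, starting
with $N$ and ending with $M$, in which each set covers or backcovers the
next. Its length is the sum of the lengths of these relations. We use
the following published facts.

\begin{description}
\item[(A)] \cite[Theorems~1.1 and 5.1, Lemmas~5.5 and 5.6]{WZ1}. There
are two different periodic orbits $L_1^*$, $L_2^*$ in the Jupiter
region. They pass through points $\ell_1\in\Theta_+$,
$\ell_2\in\Theta_-$ fixed by $T^2$ and by $R$. Each $\ell_i$ lies in a
symmetric h-set $H_i$ with $H_i\cover{2}H_i$. The map $T^2$ is
hyperbolic on $H_i$ in the sense of \cite{GZ}, so that by
\cite[Theorem~3]{GZ}
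\begin{equation}\label{eq:hyp}
T^{2k}z\in H_i\ \text{ for all }k\ge0\quad\text{implies}\quad
T^{2k}z\to\ell_i .
\end{equation}

\item[(B)] \cite[Lemma~5.6, Sections~6 and 7]{WZ1}. There is a chain of
length $13$ from $H_1$ to $H_2$. There is a chain of length $7$ from a
symmetric h-set $Q_S$ in the interior region to $H_1$, and a chain of
length $9$ from a symmetric h-set $Q_X$ in the exterior region to $H_2$.

\item[(C)] \cite[Lemmas~3.2 and 3.4]{WZ2}, with the last relation of
each chain taken from \cite[Lemma~5.6]{WZ1}. There is a chain of length
$8$ from a symmetric h-set $Q_I$ in the interior region to $H_1$, and a
chain of length $7$ from a symmetric h-set $Q_E$ in the exterior region
to $H_2$.
\end{description}
Here $Q_S$, $Q_X$ are the h-sets at which the two homoclinic chains of
\cite{WZ1} begin, and $Q_I=V_0$, $Q_E=G_0$ are recalled in
Section~\ref{sec:data}. We put $Q_{L_i}=H_i$.

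\begin{lem}\label{lem:miss}
The orbit $L_i^*$ meets $Q_\alpha$ only if $\alpha=L_i$.
\end{lem}
\begin{proof}
The sets $Q_S,Q_X,Q_I,Q_E$ lie outside the Jupiter region. A point of
$L_i^*$ in $H_j$ is fixed by $T^2$, so it equals $\ell_j$ by
(\ref{eq:hyp}). Hence $j=i$.
\end{proof}

\subsection{Admissible sequences.}
A pair of symbols $(\alpha,\beta)$ is \emph{admissible} if it appears,
in either order, in the table below. The table also defines
$m(\alpha,\beta)=m(\beta,\alpha)$.
\[
\begin{array}{c|ccccccc}
\alpha,\beta & L_1,L_1 & L_2,L_2 & L_1,L_2 & S,L_1 & X,L_2 & I,L_1 & E,L_2\\
\hline
m(\alpha,\beta) & 2 & 2 & 13 & 7 & 9 & 8 & 7
\end{array}
\]
These are the twelve transitions of \cite{WZ2}, and the maps denoted
there by $f_{\beta,\alpha}$ are the powers $T^{m(\alpha,\beta)}$. A
finite or infinite sequence $(\alpha_j)$ is \emph{admissible} if all
pairs $(\alpha_j,\alpha_{j+1})$ are. For such a sequence we set
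\[
t_0=0,\qquad t_{j+1}-t_j=m(\alpha_j,\alpha_{j+1}).
\]

\begin{lem}\label{lem:edges}
If $(\alpha,\beta)$ is admissible, then $Q_\alpha$ is joined to
$Q_\beta$ by a finite sequence of links of total length
$m(\alpha,\beta)$.
\end{lem}
\begin{proof}
For the order shown in the table, apply Lemmas~\ref{lem:link} and
\ref{lem:mirror} to the relations in (A), (B) and (C). For the opposite
order, take the mirror images of these links by Lemma~\ref{lem:mirror},
and use $RQ_\alpha=Q_\alpha$, $RQ_\beta=Q_\beta$.
\end{proof}

Putting these sequences one after another, we associate with every
admissible sequence of symbols a sequence of links, to which
Theorem~\ref{thm:chain} applies. The first consequence is
\cite[Theorem~4.2]{WZ2}.

\begin{thm}\label{thm:symdyn}
For every admissible sequence $(\alpha_j)_{j\in\Z}$ there is a point $z$
with $T^{t_j}z\in Q_{\alpha_j}$ for all $j\in\Z$. If the sequence has
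period $k$, then $z$ can be chosen with $T^{t_k}z=z$. If $\alpha_j=L_i$
for all large $j$, or for all large $-j$, then $T^{t_j}z\to\ell_i$ as
$j\to\infty$, or as $j\to-\infty$, respectively.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:chain} with index set $\Z$, or with a cyclic
index set in the periodic case. The limit as $j\to\infty$ follows from
(\ref{eq:hyp}). The limit as $j\to-\infty$ follows by applying
(\ref{eq:hyp}) to the reflected orbit, since $RH_i=H_i$ and
$R\ell_i=\ell_i$.
\end{proof}

\section{Symmetric periodic and homoclinic orbits.}\label{sec:sym}

We use the following consequence of (\ref{eq:rev}). If $z\in\Fix(R)$ and
$T^tz$ is defined, then so is $T^{-t}z$, and
\begin{equation}\label{eq:reflect}
T^{-t}z=R\,T^tz .
\end{equation}

\subsection{Symmetric periodic orbits.}

\begin{thm}\label{thm:per}
Let $(\alpha_0,\dots,\alpha_n)$, $n\ge1$, be admissible. Then there is a
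point $z\in Q_{\alpha_0}\cap\Fix(R)$ such that
\[
T^{t_j}z\in Q_{\alpha_j},\quad T^{-t_j}z\in Q_{\alpha_j}
\quad\text{for }j=1,\dots,n,\qquad\text{and}\qquad T^{2t_n}z=z .
\]
Thus the orbit of $z$ is symmetric and periodic, with the code
$(\alpha_n,\dots,\alpha_1,\alpha_0,\alpha_1,\dots,\alpha_n)$.
\end{thm}
\begin{proof}
The links associated with the word begin at $Q_{\alpha_0}$ and end at
$Q_{\alpha_n}$, and both sets are symmetric. Theorem~\ref{thm:chain}
gives $z\in\Fix(R)$ with $T^{t_j}z\in Q_{\alpha_j}$ for $0\le j\le n$
and $T^{t_n}z\in\Fix(R)$. By (\ref{eq:reflect}) we have
$T^{-t_j}z\in RQ_{\alpha_j}=Q_{\alpha_j}$ and $T^{-t_n}z=T^{t_n}z$.
\end{proof}

\subsection{Symmetric homoclinic orbits.}

\begin{thm}\label{thm:hom}
Let $(\alpha_0,\dots,\alpha_n)$ be admissible and nonconstant, with
$\alpha_n=L_i$. Put $\alpha_j=L_i$ for $j>n$. Then there is a point
$z\in Q_{\alpha_0}\cap\Fix(R)$ such that
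\[
T^{t_j}z\in Q_{\alpha_j},\quad T^{-t_j}z\in Q_{\alpha_j}
\quad\text{for all }j\ge1 .
\]
The orbit of $z$ is symmetric and homoclinic to $L_i^*$, with the code
\[
(\dots,\alpha_n,\alpha_n,\dots,\alpha_1,\alpha_0,\alpha_1,\dots,
\alpha_n,\alpha_n,\dots).
\]
\end{thm}
\begin{proof}
Theorem~\ref{thm:chain}, with index set $\{0,1,2,\dots\}$, gives
$z\in\Fix(R)$ with $T^{t_j}z\in Q_{\alpha_j}$ for all $j\geq0$. By
(\ref{eq:hyp}), $T^{t_j}z\to\ell_i$. By (\ref{eq:reflect}),
$T^{-t_j}z\in Q_{\alpha_j}$ and $T^{-t_j}z\to R\ell_i=\ell_i$. So the
orbit tends to $L_i^*$ in both time directions. It visits some
$Q_{\alpha_j}$ with $\alpha_j\neq L_i$, so by Lemma~\ref{lem:miss} it is
not $L_i^*$ itself.
\end{proof}

The words $(I,L_1)$ and $(E,L_2)$ give homoclinic orbits through $V_0$
and $G_0$, the orbits described in \cite{WZ2} as close to the $5:3$ and
$2:3$ resonances.

\subsection{Infinitely many orbits.}
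Different words may be followed by the same orbit, so the last step
needs a short argument.

\begin{thm}\label{thm:inf}
The PCR3BP with $C=3.03$ and $\mu=0.0009537$ has infinitely many
geometrically different symmetric periodic orbits. For each $i=1,2$ it
has infinitely many geometrically different symmetric orbits homoclinic
to $L_i^*$.
\end{thm}
\begin{proof}
If $z$ and $\phi(\tau,z)$ both lie in $\Fix(R)$, then
$\phi(-\tau,z)=\phi(\tau,z)$, so $\tau=0$ or $2\tau$ is a period. Hence
an orbit contains at most two points of $\Fix(R)$.

Let $\{i,j\}=\{1,2\}$, and consider the word consisting of $n$ symbols
$L_j$ followed by $L_i$. For each $n\geq1$ let $z_n\in\Fix(R)$ be a
point given for this word by Theorem~\ref{thm:per} (for the first
assertion) or by Theorem~\ref{thm:hom} (for the second). Suppose that
the points $z_n$ lie on finitely many orbits. Then one point $z$ equals
$z_n$ for infinitely many $n$. So $T^{2k}z\in H_j$ for all $k\ge0$, and
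$T^{2k}z\to\ell_j$ by (\ref{eq:hyp}). In the periodic case this forces
$z=\ell_j$. But the orbit of $z$ meets $H_i$, contrary to
Lemma~\ref{lem:miss}. In the homoclinic case the orbit of $z$ tends to
$L_i^*$, which does not contain $\ell_j$. This is again a contradiction.
\end{proof}

\section{Technical data.}\label{sec:data}

No new computation was made for this paper, and the quoted ones were not
rerun. Theorem~\ref{thm:inf} uses only (A) and the first chain in (B).
Theorems~\ref{thm:symdyn}, \ref{thm:per} and \ref{thm:hom} use (A) and
(B), and they use (C) only when the sequence contains $I$ or $E$.

The two h-sets in (C) lie in $\Theta_+$. Before the normalization of
signs in Section~\ref{sec:links}, they are $t(c,-Rs,s)$ with
\[
\begin{array}{lll}
Q_I=V_0: & c=(0.5217056203008400006,\,0), & s=(-10^{-7},\,2\cdot10^{-7}),\\
Q_E=G_0: & c=(-1.12327231155833984,\,0), & s=(-10^{-8},\,4\cdot10^{-7}).
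\end{array}
\]
The other h-sets are listed in \cite{WZ1,WZ2}. Their coordinates play no
role in our argument. Statement numbers for \cite{WZ1,WZ2,WZ3} refer to
the arXiv versions.

\begin{thebibliography}{KLMR}

\bibitem[BCG]{BCG} B. B\'anhelyi, T. Csendes, B.M. Garay,
\emph{Optimization and the Miranda approach in detecting horseshoe-type
chaos by computer}, Internat. J. Bifur. Chaos 17 (2007), 735--747.

\bibitem[D]{D} R.L. Devaney, \emph{Reversible diffeomorphisms and
flows}, Trans. Amer. Math. Soc. 218 (1976), 89--113.

\bibitem[DV]{DV} R. DeVogelaere, \emph{On the structure of symmetric
periodic solutions of conservative systems, with applications}, in:
Contributions to the Theory of Nonlinear Oscillations IV, Princeton
Univ. Press, 1958, 53--84.

\bibitem[GZ]{GZ} Z. Galias, P. Zgliczy\'nski, \emph{Abundance of
homoclinic and heteroclinic orbits and rigorous bounds for the
topological entropy for the H\'enon map}, Nonlinearity 14 (2001),
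909--932.

\bibitem[KLMR]{KLMR} W.S. Koon, M.W. Lo, J.E. Marsden, S.D. Ross,
\emph{Heteroclinic connections between periodic orbits and resonance
transitions in celestial mechanics}, Chaos 10 (2000), 427--469.

\bibitem[LS]{LS} L. Liu, P.A.S. Salom\~ao, \emph{The dynamics through
the first two Lagrange necks in the small-mass restricted three-body
problem}, arXiv:2611.09034.

\bibitem[PaZ]{PaZ} D. Papini, F. Zanolin, \emph{Fixed points, periodic
points, and coin-tossing sequences for mappings defined on
two-dimensional cells}, Fixed Point Theory Appl. 2004, 113--134.

\bibitem[PiZ]{PiZ} M. Pireddu, F. Zanolin, \emph{Cutting surfaces and
applications to periodic points and chaotic-like dynamics}, Topol.
Methods Nonlinear Anal. 30 (2007), 279--319; arXiv:0704.2328.

\bibitem[Sh]{Sh} L.P. Shilnikov, \emph{On a Poincar\'e-Birkhoff
problem}, Math. USSR-Sb. 3 (1967), 353--371.

\bibitem[SK]{SK} D. Stoffer, U. Kirchgraber, \emph{Possible chaotic
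motion of comets in the Sun-Jupiter system - a computer-assisted
approach based on shadowing}, Nonlinearity 17 (2004), 281--300.

\bibitem[W]{W} D. Wilczak, \emph{Chaos in the Kuramoto-Sivashinsky
equations - a computer-assisted proof}, J. Differential Equations 194
(2003), 433--459.

\bibitem[WZ1]{WZ1} D. Wilczak, P. Zgliczy\'nski, \emph{Heteroclinic
connections between periodic orbits in planar restricted circular
three-body problem - a computer assisted proof}, Comm. Math. Phys. 234
(2003), 37--75; arXiv:math/0201278.

\bibitem[WZ2]{WZ2} D. Wilczak, P. Zgliczy\'nski, \emph{Heteroclinic
connections between periodic orbits in planar restricted circular three
body problem. Part II}, Comm. Math. Phys. 259 (2005), 561--576;
arXiv:math/0401146.

\bibitem[WZ3]{WZ3} D. Wilczak, P. Zgliczy\'nski, \emph{Topological
method for symmetric periodic orbits for maps with a reversing
symmetry}, Discrete Contin. Dyn. Syst. 17 (2007), 629--652;
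arXiv:math/0401145.

\bibitem[Z]{Z} P. Zgliczy\'nski, \emph{Fixed point index for iterations
of maps, topological horseshoe and chaos}, Topol. Methods Nonlinear
Anal. 8 (1996), 169--177.

\bibitem[ZG]{ZG} P. Zgliczy\'nski, M. Gidea, \emph{Covering relations
for multidimensional dynamical systems}, J. Differential Equations 202
(2004), 32--58.

\end{thebibliography}
\end{document}
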